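\documentclass[10pt,leqno,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{cite,fullpage}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}

\title{A direct approach to coupled and uncoupled spikes\\ of competitive elliptic systems}
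\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Clapp and Soares on symmetric least energy solutions, with positive and sign-changing components, to the competitive system
\[
-\eps^2\Delta u_i+u_i=\mu_i|u_i|^{p-2}u_i+\sum_{j\neq i}\lambda_{ij}\beta_{ij}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}-2}u_i,\qquad u_i\in H^1_0(\Omega),\quad i=1,\ldots,\ell.
\]
As $\eps\to0$, the components remain coupled if the origin is the only fixed point of the symmetry group, and otherwise they split into separate spikes, each solving a single equation. We minimize the Sobolev norm on the set obtained by replacing the Nehari identities with inequalities. The first case then follows by weak lower semicontinuity, and the second one reduces to a scalar problem. No fibering maps, Palais--Smale sequences or limit subsystems are needed.
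\end{abstract}

\section{Introduction}

This paper is concerned with the singularly perturbed system
\begin{equation}\label{Se}\tag{$\mathscr S_{\eps,\Omega}$}
\begin{cases}
-\eps^2\Delta u_i+u_i=\mu_i|u_i|^{p-2}u_i+\sum\limits_{j\neq i}\lambda_{ij}\beta_{ij}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}-2}u_i,\\
u_i\in H^1_0(\Omega),\quad u_i\neq0,\qquad i=1,\ldots,\ell.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\rn$ is a smooth bounded domain with $0\in\Omega$, $N\geq2$, and $2<p<2^*$, where $2^*=\frac{2N}{N-2}$ for $N\geq3$ and $2^*=\infty$ for $N=2$. The parameters satisfy $\mu_i>0$, $\lambda_{ij}=\lambda_{ji}<0$, $\alpha_{ij}=\beta_{ji}>1$ and $\alpha_{ij}+\beta_{ij}=p$. Such systems describe mixtures of Bose--Einstein condensates \cite{EGBB} in which each species attracts itself and repels the others.

There are two natural candidates for the limit problem as $\eps\to0$. One is the system
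\begin{equation}\label{Si}\tag{$\mathscr S_{\infty}$}
\begin{cases}
-\Delta u_i+u_i=\mu_i|u_i|^{p-2}u_i+\sum\limits_{j\neq i}\lambda_{ij}\beta_{ij}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}-2}u_i,\\
u_i\in H^1(\rn),\quad u_i\neq0,\qquad i=1,\ldots,\ell,
\end{cases}
\end{equation}
and the other is the family of uncoupled equations
\begin{equation}\label{Pi}\tag{$\mathscr P_i$}
-\Delta v+v=\mu_i|v|^{p-2}v,\qquad v\in H^1(\rn),\quad v\neq0.
\end{equation}
For cubic nonlinearities, Lin and Wei proved that the components of positive least energy solutions to \eqref{Se} decouple \cite{LW} and that \eqref{Si} has no ground state \cite{LW2}, while Sirakov \cite{Si} found positive radial solutions to \eqref{Si}. Nonradial sign-changing solutions to \eqref{Pi} were obtained by means of symmetries in \cite{BW,LU,CSr}. Clapp and Soares \cite{CS} showed that, under such symmetries, both limit problems occur, and that the fixed points of the group decide which one does.

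Our purpose is to give a simpler proof of their main result, \cite[Theorem 4.1]{CS}, in its full generality. It appears below as Theorem \ref{thm:profiles}. We also derive the three theorems with which \cite{CS} opens, and we state these now.

Given $0\leq m\leq\ell$, we say that a solution is \emph{of type $m$} if its first $m$ components are positive and the remaining ones are nonradial and change sign. For a component of a system, \emph{positive} means nonnegative and nontrivial. This is the property obtained in \cite[Remark 2.6]{CS}, and strict positivity is false in general; see Remark \ref{rem:dead}. For $N\geq4$ we write $\rn=\cc\times\cc\times\R^{N-4}$ and consider the symmetries
\begin{equation}\label{eq:sym}
v(\mathrm e^{\mathrm i\vartheta}z_1,\mathrm e^{\mathrm i\vartheta}z_2,gx)=v(z_1,z_2,x)\quad\forall\,\vartheta\in\R,\ g\in O(N-4),\qquad v(z_2,z_1,x)=\pm v(z_1,z_2,x).
\end{equation}
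We set $\|v\|_\eps^2:=\eps^{-N}\int_{\rn}(\eps^2|\nabla v|^2+v^2)$ and $\|v\|:=\|v\|_1$.

\begin{theorem}\label{thm:rn}
If $N=4$ or $N\geq6$, and $0\leq m\leq\ell$, then \eqref{Si} has a solution $\bw$ of type $m$ such that $w_i$ satisfies \eqref{eq:sym} with the plus sign for $i\leq m$ and with the minus sign for $i>m$. Its energy is minimal among the solutions with these symmetries.
\end{theorem}

\begin{theorem}\label{thm:coupled}
Let $N=4$ or $N\geq6$, $\Omega=B_1(0)$, $0\leq m\leq\ell$ and $\eps_k\to0^+$. There are solutions $\widehat\bu_k$ of type $m$ to $(\mathscr S_{\eps_k,\Omega})$ and a solution $\bw$ as in Theorem \ref{thm:rn} such that, along a subsequence,
\[
\|\widehat u_{ik}-w_i(\eps_k^{-1}\,\cdot\,)\|_{\eps_k}\to0\qquad\text{for every }i.
\]
In particular, $\sum_i\|\widehat u_{ik}\|_{\eps_k}^2\to\sum_i\|w_i\|^2=:\widehat{\mathfrak c}_m$.
\end{theorem}

\begin{theorem}\label{thm:uncoupled}
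Let $N\geq5$, $\Omega=B_1(0)$, $0\leq m\leq\ell$ and $\eps_k\to0^+$. There are solutions $\bu_k$ of type $m$ to $(\mathscr S_{\eps_k,\Omega})$, points $\zeta_{ik}\in\Omega$ and solutions $v_i$ to \eqref{Pi} such that, along a subsequence and for all $i$ and $j\neq i$,
\begin{equation}\label{eq:spikes}
\eps_k^{-1}\dist(\zeta_{ik},\partial\Omega)\to\infty,\qquad\eps_k^{-1}|\zeta_{ik}-\zeta_{jk}|\to\infty,\qquad\|u_{ik}-v_i(\eps_k^{-1}(\,\cdot\,-\zeta_{ik}))\|_{\eps_k}\to0.
\end{equation}
For $i\leq m$, $v_i$ is strictly positive and radial. For $i>m$ it satisfies \eqref{eq:sym} with the minus sign, so it is nonradial and changes sign. Moreover, $\sum_i\|u_{ik}\|_{\eps_k}^2\to\sum_i\|v_i\|^2=:\mathfrak c_m$, and $\mathfrak c_m<\widehat{\mathfrak c}_m$ if $N\geq6$ and $\ell\geq2$.
\end{theorem}

The proof in \cite{CS} works on the Nehari set. It relies on the theory developed in \cite{CSz} to project onto this set and, together with Ekeland's principle, to turn minimizing sequences into Palais--Smale sequences. Concentration points are then selected by an orbit lemma from \cite{CCS} and sorted into clusters, and each cluster is shown to produce a solution of a subsystem. The extension to mixed couplings in \cite{CS2} follows the same scheme.

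We avoid these steps by replacing the Nehari identities with inequalities. Because the coupling is repulsive, the larger set $\cM$ obtained in this way has two monotonicity properties. First, shrinking one component can only help the constraints on the other ones, so minimizers on $\cM$ satisfy the identities, and nothing ever has to be projected. Second, each component of an element of $\cM$ satisfies the constraint of the corresponding single equation. If the group has a nonzero fixed point, this makes each component of a minimizing sequence a minimizing sequence for a \emph{scalar} problem, and no compactness analysis of the system is required.

The individual tools are known. For cubic systems, the set $\cM$ appears in \cite[Section 2]{ST} as an auxiliary set containing weak limits; the minimization there is done on the Nehari set, with Ekeland's principle. Diagonal dominance is used to show that the Nehari constraint is natural in \cite{So,ST}. Lemmas \ref{lem:lions} and \ref{lem:scalar} are symmetric versions of arguments of Lions \cite{Li} and of Brezis and Lieb \cite{BL} (see also \cite[Chapter 1]{W}), and Lemma \ref{lem:lopes} is the reflection argument of Lopes \cite{Lo}. The symmetric setting, the comparison with the scalar levels and the use of unique continuation are taken from \cite{CS}. Our contribution is to carry out the whole argument on $\cM$ and to reduce the uncoupled case to one equation. Apart from basic Sobolev and elliptic theory, we quote only the Lagrange multiplier rule, the principle of symmetric criticality, the Brezis--Lieb lemma and weak unique continuation.

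In Section \ref{sec:min} we set up the relaxed problem and show that its minimizers are solutions. Section \ref{sec:limit} describes the minimizing sequences in $\rn$ and contains the proof of Theorem \ref{thm:rn}. The general result on \eqref{Se} and Theorems \ref{thm:coupled} and \ref{thm:uncoupled} are proved in Section \ref{sec:profiles}.

\section{Minimizers on a relaxed Nehari set}\label{sec:min}

We fix a closed subgroup $G$ of $O(N)$ that leaves $\Omega$ invariant, and continuous homomorphisms $\phi_1,\ldots,\phi_\ell:G\to\{-1,1\}$ with kernels $K_1,\ldots,K_\ell$. The hypotheses are those of \cite{CS}:
\begin{itemize}
\item[$(A_1)$] For each $i$, either $\phi_i\equiv1$, or $K_ix_i\neq Gx_i$ for some $x_i\in\rn$.
\item[$(A_2)$] Every point outside $\Fix(G):=\{x\in\rn:gx=x\ \ \forall g\in G\}$ has an infinite $G$-orbit.
\end{itemize}
A function $v$ is \emph{$\phi_i$-equivariant} if $v\circ g=\phi_i(g)v$ for all $g\in G$. If, in addition, $v\neq0$ and $\phi_i\not\equiv1$, then $v$ is nonradial and changes sign.

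\begin{examples}\label{ex}
Let $\Gamma$ be generated by the maps $(z_1,z_2,x)\mapsto(\mathrm e^{\mathrm i\vartheta}z_1,\mathrm e^{\mathrm i\vartheta}z_2,x)$ and $\tau(z_1,z_2,x):=(z_2,z_1,x)$.
\begin{itemize}
\item[$(a)$] If $N=4$ or $N\geq6$, the group $G=\Gamma\times O(N-4)$ satisfies $(A_2)$, and $\Fix(G)=\{0\}$.
\item[$(b)$] If $N\geq5$, the group $G=\Gamma$ satisfies $(A_2)$, and $\Fix(G)=\{0\}\times\R^{N-4}\neq\{0\}$.
\end{itemize}
In both cases we take $\phi_i\equiv1$ for $i\leq m$. For $i>m$ we let $\phi_i$ be $-1$ on $\tau$ and $1$ on the maps $\mathrm e^{\mathrm i\vartheta}$ and on $O(N-4)$. Then $(A_1)$ holds with $x_i=(1,0,0)$.
\end{examples}

The rescaling $\bu\mapsto\bu(\eps\,\cdot\,)$ turns \eqref{Se} into $(\mathscr S_{1,\Omega_\eps})$, where $\Omega_\eps:=\eps^{-1}\Omega$, and $\|v\|_\eps=\|v(\eps\,\cdot\,)\|$. So it suffices to study $(\mathscr S_{1,\Theta})$, where $\Theta$ is either $\Omega_\eps$ or $\rn$. Functions in $H^1_0(\Theta)$ are extended by zero, and $|\cdot|_p$ is the norm of $L^p(\rn)$. Let $H_0^1(\Theta)^{\phi_i}$ be the subspace of $\phi_i$-equivariant functions, and set
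\[
\cH(\Theta):=\prod_{i=1}^\ell H^1_0(\Theta)^{\phi_i},\qquad\|\bu\|^2:=\sum_{i=1}^\ell\|u_i\|^2,\qquad I_{ij}(\bu):=|\lambda_{ij}|\int_{\rn}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}}=I_{ji}(\bu).
\]
As $\alpha_{ij},\beta_{ij}>1$, the functionals
\begin{align*}
\cJ(\bu)&:=\frac12\|\bu\|^2-\frac1p\sum_i\mu_i|u_i|_p^p+\sum_{i<j}I_{ij}(\bu),\\
f_i(\bu)&:=\partial_i\cJ(\bu)u_i=\|u_i\|^2-\mu_i|u_i|_p^p+\sum_{j\neq i}\beta_{ij}I_{ij}(\bu)
\end{align*}
are of class $\mathcal C^1$, and
\begin{equation}\label{eq:hom}
f_i(t\bu)=t^pf_i(\bu)+(t^2-t^p)\|u_i\|^2\qquad\text{for }t>0.
\end{equation}
The energy $\cJ$ is invariant under the isometric action $(g\bu)_i:=\phi_i(g)\,u_i\circ g^{-1}$ on $H^1_0(\Theta)^\ell$. Its gradient at a point of $\cH(\Theta)$ therefore lies in $\cH(\Theta)$, so the critical points of $\cJ$ on $\cH(\Theta)$ with nonzero components solve $(\mathscr S_{1,\Theta})$. This is the principle of symmetric criticality \cite[Theorem 1.28]{W}.

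The Nehari set and its relaxation are
\begin{align*}
\cN(\Theta)&:=\{\bu\in\cH(\Theta):u_i\neq0,\ f_i(\bu)=0\ \text{ for all }i\},&c(\Theta)&:=\inf_{\cN(\Theta)}\cJ,\\
\cM(\Theta)&:=\{\bu\in\cH(\Theta):u_i\neq0,\ f_i(\bu)\leq0\ \text{ for all }i\},&d(\Theta)&:=\inf_{\bu\in\cM(\Theta)}\|\bu\|^2.
\end{align*}
All solutions in $\cH(\Theta)$ belong to $\cN(\Theta)$, and those with $\cJ(\bu)=c(\Theta)$ are called \emph{least energy solutions}. Since $\beta_{ij}+\beta_{ji}=p$,
\begin{equation}\label{eq:JN}
\cJ=\cJ-\frac1p\sum_if_i=\frac{p-2}{2p}\|\cdot\|^2\qquad\text{on }\cN(\Theta).
\end{equation}
The words \emph{minimizer} and \emph{minimizing sequence} will always refer to the relaxed problem.

We allow $\ell=1$, so everything we prove applies to the single equation \eqref{Pi} with symmetry $\phi_i$. For this equation we denote the Nehari level by $c_i$, and we write
\[
\cM_i:=\{v\in H^1(\rn)^{\phi_i}:v\neq0,\ \|v\|^2\leq\mu_i|v|_p^p\},\qquad d_i:=\inf_{v\in\cM_i}\|v\|^2.
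\]
Sobolev's inequality gives $d_i>0$. As $I_{ij}\geq0$,
\begin{equation}\label{eq:comp}
\bu\in\cM(\Theta)\quad\Longrightarrow\quad u_i\in\cM_i\ \text{ and }\ 0<d_i\leq\|u_i\|^2\leq\mu_i|u_i|_p^p\quad\text{for all }i.
\end{equation}

\begin{lemma}
$\cM(\Theta)\neq\emptyset$.
\end{lemma}

\begin{proof}
Take nonzero radial functions $\chi_i\in\mathcal C_c^\infty(\Theta\smallsetminus\{0\})$ with disjoint supports. If $\phi_i\equiv1$, let $u_i:=\chi_i$. Otherwise, replace $x_i$ by a positive multiple so that $\chi_i(x_i)\neq0$. By $(A_1)$, the compact sets $X:=K_ix_i$ and $Y:=(G\smallsetminus K_i)x_i$ are disjoint. They are preserved by $K_i$ and interchanged by $G\smallsetminus K_i$, so $u_i:=\chi_i\,(\dist(\,\cdot\,,Y)-\dist(\,\cdot\,,X))$ is Lipschitz, $\phi_i$-equivariant and nonzero. All $I_{ij}(\bu)$ vanish, hence $t\bu\in\cM(\Theta)$ for large $t$.
\end{proof}

\begin{theorem}\label{thm:natural}
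Every minimizer $\bu$ for $d(\Theta)$ belongs to $\cN(\Theta)$ and is a least energy solution to $(\mathscr S_{1,\Theta})$.
\end{theorem}

\begin{proof}
Suppose that $f_i(\bu)<0$ for some $i$, and replace $u_i$ by $tu_i$ with $t<1$ close to $1$. Then $f_i$ stays negative, no $f_j$ with $j\neq i$ increases, and the norm decreases. This contradicts minimality. So $\bu\in\cN(\Theta)$ and, by \eqref{eq:JN}, it minimizes $\cJ$ on $\cN(\Theta)$.

The Lagrange multiplier rule gives $\theta_0\cJ'(\bu)+\sum_j\theta_jf_j'(\bu)=0$ on $\cH(\Theta)$ for some $(\theta_0,\ldots,\theta_\ell)\neq0$. Set $a_{ij}:=\partial_jf_i(\bu)u_j$. By homogeneity, and by differentiating \eqref{eq:hom} at $t=1$,
\[
a_{ij}=\alpha_{ij}\beta_{ij}I_{ij}(\bu)=a_{ji}\geq0\quad\text{for }j\neq i,\qquad\sum_ja_{ij}=(2-p)\|u_i\|^2<0.
\]
Choose $i\in\{1,\ldots,\ell\}$ with $|\theta_i|$ maximal. Changing all signs if necessary, we may assume $\theta_i\geq0$. Testing the multiplier identity with $(0,\ldots,u_i,\ldots,0)$ and using $f_i(\bu)=0$, we get
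\[
0=\sum_ja_{ij}\theta_j\leq\theta_i\sum_ja_{ij}=(2-p)\|u_i\|^2\theta_i.
\]
Hence $\theta_1=\cdots=\theta_\ell=0$, so $\theta_0\neq0$ and $\cJ'(\bu)=0$.
\end{proof}

\begin{theorem}\label{thm:direct}
Assume that $\cH(\Theta)$ embeds compactly into $L^p(\rn)^\ell$, as it does for $\Theta=\Omega_\eps$. Then every minimizing sequence for $d(\Theta)$ has a subsequence that converges strongly to a minimizer. There is a minimizer with $u_i\geq0$ for all $i$ such that $\phi_i\equiv1$.
\end{theorem}

\begin{proof}
Along a subsequence, $\bu_k\to\bu$ weakly in $\cH(\Theta)$ and strongly in $L^p$. Then $u_i\neq0$ by \eqref{eq:comp}, and $f_i(\bu)\leq\liminf f_i(\bu_k)\leq0$. Thus $\bu\in\cM(\Theta)$ and $d(\Theta)\leq\|\bu\|^2\leq\lim\|\bu_k\|^2=d(\Theta)$, so $\bu$ is a minimizer and the convergence is strong. If $\phi_i\equiv1$, replacing $u_i$ by $|u_i|$ preserves the symmetry, the norm and every $f_j$.
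\end{proof}

\section{The limit system and its minimizing sequences}\label{sec:limit}

Write $c_\infty:=c(\rn)$ and $d_\infty:=d(\rn)$. We begin by comparing the levels. Note that translations by vectors in $\Fix(G)$ preserve equivariance.

\begin{proposition}\label{prop:levels}
\begin{itemize}
\item[$(i)$] $d(\Omega_\eps)\to d_\infty$ as $\eps\to0$.
\item[$(ii)$] $c(\Theta)=\frac{p-2}{2p}d(\Theta)$ for $\Theta=\Omega_\eps$ and for $\Theta=\rn$. Hence the least energy solutions are exactly the minimizers.
\item[$(iii)$] $d_\infty\geq\sum_id_i$, and equality holds if $\Fix(G)\neq\{0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$: If $\bu\in\cM(\rn)$ and $t>1$, then $f_i(t\bu)<0$ for all $i$, by \eqref{eq:hom}. These strict inequalities persist when $t\bu$ is multiplied by a radial cut-off function $\chi(\,\cdot\,/R)$, with $\chi=1$ near $0$ and $R$ large. So the compactly supported elements are dense in $\cM(\rn)$. Each of them lies in $\cM(\Omega_\eps)$ for small $\eps$, and $\cM(\Omega_\eps)\subset\cM(\rn)$.

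$(ii)$: For $\Omega_\eps$ this follows from Theorems \ref{thm:natural} and \ref{thm:direct}. The inclusions $\cN(\Omega_\eps)\subset\cN(\rn)\subset\cM(\rn)$ give $\frac{p-2}{2p}d_\infty\leq c_\infty\leq\frac{p-2}{2p}d(\Omega_\eps)$, and we let $\eps\to0$.

$(iii)$: The inequality follows from \eqref{eq:comp}. By the density just proved, with $\ell=1$, there are compactly supported $v_i\in\cM_i$ with $\|v_i\|^2$ arbitrarily close to $d_i$. If $\Fix(G)\neq\{0\}$, we translate them along $\Fix(G)$ until their supports are disjoint, and obtain an element of $\cM(\rn)$.
\end{proof}

The next lemma is the only place where $(A_2)$ enters.

\begin{lemma}\label{lem:lions}
Let $(v_k)$ be bounded in $H^1(\rn)^{\phi_i}$, with $\inf_k|v_k|_p>0$. Then there are $\xi_k\in\Fix(G)$ such that a subsequence of $v_k(\,\cdot\,+\xi_k)$ has a nonzero weak limit. In particular, if $\Fix(G)=\{0\}$, the embedding $H^1(\rn)^{\phi_i}\hookrightarrow L^p(\rn)$ is compact.
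\end{lemma}

\begin{proof}
Summing Sobolev's inequality over a tiling by unit cubes $Q$ gives $|v_k|_p^p\leq C\|v_k\|^2\sup_Q\|v_k\|_{L^p(Q)}^{p-2}$. So there are $\delta>0$ and $y_k\in\rn$ such that $\int_{B_\rho(y_k)}|v_k|^p\geq\delta$, where $\rho:=\sqrt N$. Write $y_k=\xi_k+\eta_k$ with $\xi_k\in\Fix(G)$ and $\eta_k\perp\Fix(G)$.

Suppose that, along a subsequence, $|\eta_k|\to\infty$ and $\eta_k/|\eta_k|\to e$. Then $e\notin\Fix(G)$, so for every $n$ there are $g_1,\ldots,g_n\in G$ such that $g_1e,\ldots,g_ne$ are distinct. For large $k$ the balls $B_\rho(g_jy_k)=B_\rho(\xi_k+g_j\eta_k)$, $j=1,\ldots,n$, are disjoint. As $|v_k|$ is $G$-invariant, $n\delta\leq\sup_k|v_k|_p^p$ for every $n$, which is absurd. Hence $(\eta_k)$ is bounded, and Rellich's theorem gives the first claim. The second one follows by applying the first to weakly null sequences.
\end{proof}

\begin{lemma}\label{lem:scalar}
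Let $(v_k)$ be a minimizing sequence for $d_i$. Then there are $\xi_k\in\Fix(G)$ such that a subsequence of $v_k(\,\cdot\,+\xi_k)$ converges strongly to a minimizer for $d_i$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:lions} we may assume, after translating, that $v_k\to v\neq0$ weakly in $H^1(\rn)^{\phi_i}$ and a.e. Set $r_k:=v_k-v$ and $h:=\|\cdot\|^2-\mu_i|\cdot|_p^p$. Then $\|r_k\|^2\to d_i-\|v\|^2<d_i$. So, for large $k$, $r_k\notin\cM_i$, and therefore $h(r_k)\geq0$. The Brezis--Lieb lemma \cite{BL} states that $|v_k|_p^p=|v|_p^p+|r_k|_p^p+o(1)$ whenever $(v_k)$ is bounded in $L^p$ and converges a.e.\ to $v$. Hence
\[
h(v)=h(v_k)-h(r_k)+o(1)\leq o(1).
\]
Thus $v\in\cM_i$, so $\|v\|^2\geq d_i$ and $r_k\to0$.
\end{proof}

We recall the weak unique continuation theorem \cite[Theorem XIII.63]{RS}: if $w\in H^2_{\mathrm{loc}}$ satisfies $|\Delta w|\leq C|w|$ in a connected open set and vanishes near one of its points, then it vanishes in the whole set. Solutions to \eqref{Pi} are of class $\mathcal C^2$, so the theorem applies, in every ball, to a solution and to the difference of two solutions. We obtain:
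\begin{itemize}
\item[$(U)$] \emph{If $v$ solves \eqref{Pi}, the open set $\{v\neq0\}$ is dense in $\rn$. Two solutions to \eqref{Pi} that agree in a nonempty open set are equal.}
\end{itemize}

\begin{theorem}\label{thm:split}
Let $(\bu_k)$ be a minimizing sequence for $d_\infty$. The following holds along a subsequence.
\begin{itemize}
\item[$(I)$] If $\Fix(G)=\{0\}$, then $\bu_k$ converges strongly to a least energy solution to \eqref{Si}. If $\ell\geq2$, then $d_\infty>\sum_id_i$.
\item[$(II)$] If $\Fix(G)\neq\{0\}$, there are $\xi_{ik}\in\Fix(G)$ and least energy solutions $v_i\in H^1(\rn)^{\phi_i}$ to \eqref{Pi} such that
\begin{equation}\label{eq:split}
u_{ik}(\,\cdot\,+\xi_{ik})\to v_i\ \text{ in }H^1(\rn),\qquad|\xi_{ik}-\xi_{jk}|\to\infty\ \text{ for }i\neq j.
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
We first show that the conclusion of $(II)$ holds whenever $d_\infty=\sum_id_i$. By Proposition \ref{prop:levels}$(iii)$, this proves $(II)$.

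If $d_\infty=\sum_id_i$, then \eqref{eq:comp} shows that each $(u_{ik})_k$ is a minimizing sequence for $d_i$. Lemma \ref{lem:scalar} provides $\xi_{ik}\in\Fix(G)$ and minimizers $v_i$ with $u_{ik}(\,\cdot\,+\xi_{ik})\to v_i$. By Theorem \ref{thm:natural}, $v_i$ is a least energy solution to \eqref{Pi}. Hence, for $j\neq i$,
\[
0\leq\beta_{ij}I_{ij}(\bu_k)\leq\mu_i|u_{ik}|_p^p-\|u_{ik}\|^2\longrightarrow\mu_i|v_i|_p^p-\|v_i\|^2=0.
\]
If $\xi_{ik}-\xi_{jk}\to a\in\rn$ along a subsequence, it follows that $\int_{\rn}|v_j(\,\cdot\,+a)|^{\alpha_{ij}}|v_i|^{\beta_{ij}}=0$, contrary to $(U)$. This gives \eqref{eq:split}.

Now let $\Fix(G)=\{0\}$. The convergence in $(I)$ follows from Lemma \ref{lem:lions} and Theorems \ref{thm:direct} and \ref{thm:natural}. If $\ell\geq2$, then \eqref{eq:split} cannot hold with $\xi_{ik}\in\Fix(G)$, so $d_\infty\neq\sum_id_i$. Therefore $d_\infty>\sum_id_i$.
\end{proof}

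\begin{proof}[Proof of Theorem \ref{thm:rn}]
Take $G$ and $\phi_i$ as in Example \ref{ex}$(a)$. Then $\cH(\rn)$ consists of the functions with the required symmetries. By Lemma \ref{lem:lions} and Theorem \ref{thm:direct} there is a minimizer $\bw$ with $w_1,\ldots,w_m\geq0$, and by Theorem \ref{thm:natural} it is a least energy solution.
\end{proof}

\section{The asymptotic profile of least energy solutions}\label{sec:profiles}

A solution $\bu$ to \eqref{Se} is called a least energy solution if $\bu(\eps\,\cdot\,)$ is one in $\cH(\Omega_\eps)$. Its energy is then $c(\Omega_\eps)$. We can now prove the main result.

\begin{theorem}\label{thm:profiles}
Let $\Omega$ be $G$-invariant and assume $(A_1)$ and $(A_2)$. For every $\eps>0$, the system \eqref{Se} has a least energy solution with $u_i\geq0$ whenever $\phi_i\equiv1$, and $c(\Omega_\eps)\to c_\infty$ as $\eps\to0$. If $\eps_k\to0^+$ and $\bu_k$ is any least energy solution to $(\mathscr S_{\eps_k,\Omega})$, the following holds along a subsequence.
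\begin{itemize}
\item[$(I)$] If $\Fix(G)=\{0\}$, there is a least energy solution $\bw\in\cH(\rn)$ to \eqref{Si} such that
\[
\|u_{ik}-w_i(\eps_k^{-1}\,\cdot\,)\|_{\eps_k}\to0\qquad\text{for every }i.
\]
\item[$(II)$] If $\Fix(G)\neq\{0\}$, then $c_\infty=\sum_ic_i$, and there are points $\zeta_{ik}\in\Omega\cap\Fix(G)$ and least energy solutions $v_i\in H^1(\rn)^{\phi_i}$ to \eqref{Pi} satisfying \eqref{eq:spikes}.
\end{itemize}
If $u_{ik}\geq0$ for all $k$, then $w_i\geq0$ in case $(I)$ and $v_i\geq0$ in case $(II)$.
\end{theorem}

\begin{proof}
Existence follows from Theorems \ref{thm:natural} and \ref{thm:direct}, and the assertions on the levels from Proposition \ref{prop:levels}. By the same proposition, $\widetilde\bu_k:=\bu_k(\eps_k\,\cdot\,)$ is a minimizing sequence for $d_\infty$. We apply Theorem \ref{thm:split} to it and set $\zeta_{ik}:=\eps_k\xi_{ik}$ in case $(II)$. Signs are preserved in the limit, so it only remains to prove that
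\[
\dist(\xi_{ik},\rn\smallsetminus\Omega_{\eps_k})\to\infty.
\]
Suppose that this distance is bounded along a subsequence. As $\Omega$ satisfies a uniform exterior ball condition, for large $k$ there are balls $B_1(\xi_{ik}+y_k)\subset\rn\smallsetminus\Omega_{\eps_k}$ with $(y_k)$ bounded, say $y_k\to y$. Then $\widetilde u_{ik}(\,\cdot\,+\xi_{ik})$ vanishes in $B_1(y_k)$, so $v_i$ vanishes in $B_1(y)$, contrary to $(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupled}]
This is Theorem \ref{thm:profiles}$(I)$ for Example \ref{ex}$(a)$.
\end{proof}

The profiles in Theorem \ref{thm:uncoupled} are more symmetric than the group $\Gamma$ requires. The following lemma accounts for this.

\begin{lemma}\label{lem:lopes}
Let $F:=\Fix(G)$, and let $O(F)$ act trivially on $F^\perp$. Every minimizer $v$ for $d_i$ is $O(F)$-invariant after a translation by a vector in $F$.
\end{lemma}

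\begin{proof}
Given a unit vector $e\in F$, choose any hyperplane $\{x\cdot e=a\}$ that bisects the measure $|v|^p\,dx$. The reflection $\sigma$ in this hyperplane commutes with $G$, and both half-spaces are $G$-invariant. So the two $\sigma$-even functions $v'$ and $v''$ that agree with $v$ in one half-space each belong to $H^1(\rn)^{\phi_i}$. They satisfy
\[
|v'|_p=|v''|_p=|v|_p,\qquad\|v'\|^2+\|v''\|^2=2\|v\|^2.
\]
One of them has norm at most $\|v\|$, and is therefore a minimizer for $d_i$. It solves \eqref{Pi}, so it equals $v$ by $(U)$. Thus $v\circ\sigma=v$.

Applying this to an orthonormal basis of $F$ and translating, we may assume that $v(y+x)=v(y-x)$ for $y\in F^\perp$ and $x\in F$. Then $e^\perp$ bisects $|v|^p\,dx$ for every unit vector $e\in F$. Hence $v$ is invariant under the reflections in all these hyperplanes, which generate $O(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uncoupled}]
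Apply Theorem \ref{thm:profiles}$(II)$ to Example \ref{ex}$(b)$. Replacing $v_i$ by $v_i(\,\cdot\,+a_i)$ and $\zeta_{ik}$ by $\zeta_{ik}+\eps_ka_i$ does not affect \eqref{eq:spikes}, so we are free to translate the profiles.

For $i>m$, Lemma \ref{lem:lopes} gives a translate of $v_i$ that satisfies \eqref{eq:sym} with the minus sign. Let $i\leq m$. By Lemmas \ref{lem:scalar} and \ref{lem:lopes} for the trivial group, the scalar problem without symmetries has a radial minimizer. This function is $\Gamma$-invariant, so that problem has the same level as the $\Gamma$-invariant one. Hence $v_i$ is a minimizer for it as well, and is radial after a translation, again by Lemma \ref{lem:lopes}. As $v_i\geq0$, the strong maximum principle gives $v_i>0$.

The convergence of the norms follows from \eqref{eq:spikes}. Finally, let $N\geq6$ and $\ell\geq2$, and mark with a hat the levels of Example \ref{ex}$(a)$. Enlarging the group shrinks $\cM_i$, so Theorem \ref{thm:split}$(I)$ yields
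\[
\mathfrak c_m=\sum_id_i\leq\sum_i\widehat d_i<\widehat d_\infty=\widehat{\mathfrak c}_m.\qedhere
\]
\end{proof}

We close by explaining our use of the word ``positive''. This remark plays no role in the proofs above.

\begin{remark}\label{rem:dead}
If $\beta_{ij}\geq2$ for all $j\neq i$, a nonnegative nontrivial $i$-th component is strictly positive, by the strong maximum principle. For smaller exponents it may vanish in an open set, as shown for related systems in \cite{GZ,TVY}. A standard barrier argument, of the kind used in those papers, shows that this happens in Theorem \ref{thm:uncoupled} whenever $m\geq2$.

Indeed, there $p<4$, so we may assume that $q:=\beta_{12}-1<1$. By \eqref{eq:spikes} and interior elliptic estimates, $U_k:=u_{1k}(\zeta_{2k}+\eps_k\,\cdot\,)\to0$ and $u_{2k}(\zeta_{2k}+\eps_k\,\cdot\,)\to v_2>0$ locally uniformly. So there is $\delta>0$ such that $\Delta U_k\geq\delta U_k^q$ in $B_2(0)$ for large $k$. If $A>0$ is small, then $W(x):=A|x-x_0|^{2/(1-q)}$ satisfies $\Delta W\leq\delta W^q$ for every $x_0$. Once $U_k\leq A$ in $B_2(0)$, comparison in $B_1(x_0)$ gives $U_k(x_0)\leq W(x_0)=0$ for all $x_0\in B_1(0)$. Thus $u_{1k}$ vanishes in $B_{\eps_k}(\zeta_{2k})$.
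\end{remark}

\end{document}
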